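\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\ff{{\mathbb F}}
\def\zz{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Pairwise invariable generation]{Large finite simple groups with no three pairwise invariably generating elements have normal covering number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with finitely many exceptions, the invariably generating graph of a finite simple group is triangle-free if and only if the group is covered by the conjugates of two proper subgroups. We show also that the clique number of this graph is smaller than the normal covering number for infinitely many simple groups.
\end{abstract}

\maketitle

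\section{Introduction}

Two elements $x,y$ of a finite group $G$ {\it generate $G$ invariably} if $\langle x^g,y^h\rangle=G$ for every choice of $g,h\in G$. The {\it invariably generating graph} $\Lambda(G)$ has the nontrivial conjugacy classes of $G$ as vertices, two classes being adjacent when their representatives generate $G$ invariably. Its clique number $\kappa(G)$ was introduced by Britnell and Mar\'oti in \cite{BM}. The {\it normal covering number} $\gamma(G)$ of a noncyclic group $G$ is the least number of proper subgroups whose conjugates cover $G$. No proper subgroup meets two adjacent classes, so $\kappa(G)\leq\gamma(G)$. Using conjugacy under $\Aut(G)$ in both definitions gives numbers $\kappa_w(G)\leq\kappa(G)$ and $\gamma_w(G)\leq\gamma(G)$, with $\kappa_w(G)\leq\gamma_w(G)$.

Now let $G$ be a nonabelian finite simple group. Guralnick and Malle in \cite{GM} and Kantor, Lubotzky, and Shalev in \cite{KLS} proved that $\kappa(G)\geq2$. In fact $\kappa_w(G)\geq2$ unless $G=\Omega_8^+(2)$ (see \cite[Section 1.3]{BSW}). So $\kappa(G)=2$ whenever $\gamma(G)=2$. The best known example is due to Dye \cite{Dye}: when $q$ is even, $Sp_{2m}(q)$ is covered by the conjugates of $O^+_{2m}(q)$ and $O^-_{2m}(q)$. All simple groups with $\gamma(G)=2$ were found by Bubboloni, Spiga, and Weigel in \cite{BSW}. In the other direction, $\kappa$ grows linearly with $n$ for $A_n$ (see \cite{BPS1}) and for $SL_n(q)$ (see \cite{BM}). For the linear groups, $\kappa=\gamma$ in several infinite families of dimensions \cite{BM}.

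In \cite[Section 1.3]{BSW} one finds the problems of classifying the simple groups with $\kappa(G)=2$ and those with $\kappa_w(G)=2$. It is also asked there whether $\kappa(G)=\gamma(G)$ for all but finitely many simple groups. The authors doubted this, but had only a handful of exceptions. Here we solve the two classification problems up to finitely many groups, and we answer the question in the negative.

\begin{thm}\label{thm.two}
There is a constant $N$ such that the following are equivalent for every nonabelian finite simple group $G$ with $|G|>N$.
\begin{enumerate}
\item $\kappa(G)=2$.
\item $\kappa_w(G)=2$.
\item $\Lambda(G)$ is bipartite.
\item $\gamma(G)=2$.
\item $G$ is one of $PSL_2(q)$, $PSL_3(q)$, $PSL_4(q)$, $PSU_3(3^f)$, $PSU_4(q)$, $Sp_{2m}(2^f)$, $PSp_6(3^f)$, $G_2(2^f)$, $F_4(3^f)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.gap}
\begin{enumerate}
\item If $n$ is odd and sufficiently large, then $\gamma_w(A_n)\geq\kappa(A_n)+n/200$.
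\item Given $\varepsilon>0$, there are infinitely many $n$ such that $\gamma_w(G)>(2-\varepsilon)\kappa(G)$ holds for $G=A_n$, and also for $G=PSL_n(q)$ whenever $q$ is large enough in terms of $n$.
\end{enumerate}
\end{thm}

In particular, each of $\kappa\neq\gamma$ and $\kappa_w\neq\gamma_w$ holds for infinitely many simple groups, even of a fixed Lie type. Some lower bound on $|G|$ is needed in Theorem \ref{thm.two}, since $M_{12}$, $J_2$, $HS$ and $G_2(3)$ satisfy $\kappa=2<\gamma$ (see \cite{BSW}). We do not compute $N$ or list the small exceptions, nor do we classify all simple groups with $\kappa\neq\gamma$.

Both proofs depend on the classification of finite simple groups. Our use of primitive prime divisors in large rank follows \cite{BM,GM,KLS}, and our use of generic elements of maximal tori follows Fulman and Guralnick \cite{FG} and Garzoni and McKemmie \cite{GMc}. The idea of bounding $\gamma(A_n)$ from below with permutations having three cycles, and the resulting link with sum-free sets, come from Bubboloni, Praeger, and Spiga \cite{BPS2} and Eberhard and Mellon \cite{EM}.

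\section{Proof of Theorem \ref{thm.two}}

The equivalence of (4) and (5) for large $G$ is part of the main theorem of \cite{BSW}. If (4) holds, we colour each class by one of the two covering subgroups that meets it, and (3) follows. Since $2\leq\kappa_w(G)\leq\kappa(G)$, (3) implies (1) and (1) implies (2).

Call $x_1,x_2,x_3\in G$ a {\it triangle} if $\langle x_i^\alpha,x_j^\beta\rangle=G$ for all $i\neq j$ and all $\alpha,\beta\in\Aut(G)$. It remains to find a triangle in every large simple group not listed in (5). We begin with two easy cases.

\begin{lemma}\label{lem.alt}
If $n$ is large, then $A_n$ has a triangle.
\end{lemma}

\begin{proof}
Choose primes $p_1,p_2,p_3$ between $n/2$ and $2n/3$, any two differing by at least $4$. Let $x_i$ have cycle type $(p_i,n-p_i)$ if $n$ is even and $(p_i,i,n-p_i-i)$ if $n$ is odd. A nonempty $x_i$-invariant set with at most $n/2$ points has size $i$, $n-p_i-i$ or $n-p_i$. So permutations of two different types generate a transitive group. This group contains a $p_i$-cycle, and is therefore primitive. It is $A_n$ by Jordan's theorem.
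\end{proof}

\begin{lemma}\label{lem.suzuki}
If $q$ is large, then each of ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ has a triangle.
\end{lemma}

\begin{proof}
These groups have cyclic subgroups $T^\pm$ of respective orders
$$
q\pm\sqrt{2q}+1,\qquad q\pm\sqrt{3q}+1,\qquad q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1.
$$
By the lists of maximal subgroups in \cite{Suzuki,Kleidman,Malle}, the only maximal subgroup containing $T^\pm$ is its normalizer, in which $T^\pm$ has index $4$, $6$ or $12$. The numbers $|T^+|$, $|T^-|$ and $q-1$ are pairwise coprime and exceed $12$. By Lagrange's Theorem, generators of $T^+$ and $T^-$ form a triangle with an element of order $q-1$.
\end{proof}

We fix notation for the classical groups. Let $q=p^f$ with $p$ prime, and let $V$ be the natural module, of dimension $n$ over $\ff_Q$. Here $Q=q^2$ in the unitary case and $Q=q$ otherwise. We assume that $q$ is odd when $V$ is symplectic or is orthogonal of odd dimension. Set $m=n$ in the linear and unitary cases and $m=\lfloor n/2\rfloor$ otherwise.

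Let $x$ be a semisimple isometry whose irreducible constituents on $V$ are pairwise nonisomorphic. The $x$-invariant subspaces are then the sums of constituents. Given a partition $\lambda$ of $m$, we say $x$ has {\it type} $\lambda$ if $V$ is the direct sum of one invariant {\it block} for each part $d$ of $\lambda$, together with a fixed line if $V$ is orthogonal of odd dimension. The sum is required to be orthogonal if there is a form, and the blocks are as follows.
\begin{itemize}
\item In the linear case, the block is irreducible of dimension $d$.
\item In the unitary case, the block is irreducible of dimension $d$ if $d$ is odd. It is the sum of two totally isotropic constituents of dimension $d/2$ if $d$ is even.
\item In the other cases each part carries a sign. The block for $d^-$ is irreducible of dimension $2d$. The block for $d^+$ is the sum of two totally isotropic constituents of dimension $d$. When $V$ is orthogonal, the sign is the type of the block as a quadratic space.
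\end{itemize}
Except in $P\Omega_8^+(q)$, the automorphisms of our groups are induced by semilinear similarities and the inverse-transpose map, so they preserve types.

We write $u$ for a regular unipotent element. In the classical groups where we use it, $u$ has a single Jordan block on $V$.

\begin{lemma}\label{lem.geometry}
\begin{enumerate}
\item Assume a group $H$ of isometries is irreducible on $V$, and let $s$ be the degree of the field $\End_H(V)$ over $\ff_Q$. If $x\in H$ has a type, then $s$ divides the dimension of each constituent of $x$. If $V$ is symplectic or orthogonal and $s$ is even, then the negative parts of the types of all such $x$ have the same parity.
\item Assume $V$ carries a form and every $x$-invariant subspace is nondegenerate. If the unipotent isometry $u$ has a single Jordan block, then $\langle x,u\rangle$ is absolutely irreducible.
\item If $V$ is orthogonal of odd dimension, then elements of types $(m^-)$ and $(a^-,(m-a)^-)$ generate an irreducible group.
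\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the field $\End_H(V)$ preserves each constituent of $x$, since these are nonisomorphic. This gives the first claim. If $s$ is even, the subfield $\ff_{q^2}$ of $\End_H(V)$ is stable under taking adjoints. On a block $d^-$, the adjoint map induces the involutory automorphism of $\ff_q[x]=\ff_{q^{2d}}$. This is trivial on $\ff_{q^2}$ exactly when $d$ is even, and the second claim follows.

For (2), let $U$ be a proper nonzero invariant subspace. Both $U$ and $U^\perp$ contain the unique $u$-invariant line, so $U$ is degenerate, a contradiction. Thus $\langle x,u\rangle$ is irreducible. Its endomorphism field lies in $\ff_Q[u]$, a local algebra with residue field $\ff_Q$, and so equals $\ff_Q$.

In (3), the first element preserves only a line and its orthogonal complement, which has minus type. The only hyperplane preserved by the second has plus type.
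\end{proof}

For groups of large dimension we use two known results. Write $\Phi_k$ for the $k^{th}$ cyclotomic polynomial. By \cite[Theorem 1.1]{Stewart}, the largest prime divisor of $\Phi_k(p)$ exceeds $k\exp(\log k/(104\log\log k))$ once $k$ exceeds a constant that does not depend on the prime $p$. So for all large $k$ we may fix a prime $r_k>100k$ modulo which $p$ has order $k$.

The second result is a consequence of the main theorem of \cite{GPPS}. Let $n$ be large and $H\leq GL_n(Q)$. Assume $|H|$ is divisible by a prime $r$ modulo which $Q$ has order $e$, with $n/2<e\leq n$ and $r>2e+1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $H$ is reducible.
\item[(b)] $H\leq\Gamma L_{n/s}(Q^s)$ for some divisor $s>1$ of $n$.
\item[(c)] $H$ has a normal subgroup $SL_n(Q_0)$, $Sp_n(Q_0)$, $SU_n(Q_0^{1/2})$ or $\Omega_n^\epsilon(Q_0)$, in its natural representation over a subfield $\ff_{Q_0}$.
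\end{itemize}

\begin{lemma}\label{lem.large}
There is a constant $n_0$ such that every simple classical group with $n\geq n_0$, other than $Sp_n(2^f)$, has a triangle.
\end{lemma}

\begin{proof}
We work in $\widetilde G=SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$. If $V$ is orthogonal of odd dimension, let $x_1$ have type $(m^-)$, let $x_2$ have type $(a^-,(m-a)^-)$ with $a=\lceil2m/3\rceil$, and let $x_3=u$. Otherwise let $c_1$ be the least odd integer exceeding $m/10$, and set $c_2=c_1+8$ and $c_3=c_1+16$. Writing $c=c_i$, we take $x_i$ of type
$$
\begin{array}{ll}
(a,c,c+2)&\text{if $V$ is linear or unitary and $m$ is odd,}\\
(a,c,c+2,c+4)&\text{if $V$ is linear or unitary and $m$ is even,}\\
(a^-,c^+,(c+2)^+)&\text{if $V$ is symplectic or of minus type,}\\
(a^-,c^+,(c+2)^-)&\text{if $V$ is of plus type.}
\end{array}
$$
Here $a$ is chosen so that the parts sum to $m$. So $a>m/2$, and $a$ is odd in the first two lines.

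We let $x_i$ act with order $r_{fd}$ on a linear block $d$ or a block $d^+$, and with order $r_{2fd}$ on a unitary block $d$ or a block $d^-$. There is one exception: in the linear case with $f$ even, the order on the largest block is $r_{fa}r_{fa/2}$. The two constituents of a positive block are nonisomorphic because their dimension is odd. Every prime just used exceeds $n$ and is coprime to $2(Q-1)$, so $x_i\in\widetilde G$.

Let $H$ be generated by automorphic images of $x_i$ and $x_j$, with $i\neq j$. One of these generators, say $x$, is semisimple. Let $e>n/2$ be the dimension of its largest constituent and write $Q=p^h$. Then $r=r_{he}$ divides $|H|$, so one of (a), (b), (c) holds.

Case (a) is excluded by Lemma \ref{lem.geometry} when $V$ is orthogonal of odd dimension. In the other cases, if $U$ is a proper nonzero invariant subspace, then $\min(\dim U,n-\dim U)$ is a sum of dimensions of constituents of $x_i$ other than the largest. It therefore has the form $kc_i+l$ with $1\leq k\leq4$ and $0\leq l\leq6$. The same holds with $j$ in place of $i$, which is impossible when $m$ is large.

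In case (b), $x$ is $\ff_{Q^s}$-linear, since its order is coprime to $s$. So $s$ divides the dimension of each constituent of $x$. But these dimensions have greatest common divisor $1$.

So (c) holds, with normal subgroup $L$ say. Each prime dividing the index of $L$ in its normalizer in $GL_n(Q)$ divides $2(Q-1)$. Hence the primes dividing $|x|$ divide $|L|$. If $Q_0<Q$, then $Q_0$ has order at least $2e>n$ modulo $r$, a contradiction. Thus $Q_0=Q$.

In the linear and unitary cases $e$ is odd and exceeds $n/2$, so $r$ divides neither $|Sp_n(Q)|$ nor $|\Omega_n^\epsilon(Q)|$. In the linear case with $f$ even, $-q^{1/2}$ has order $2a>n$ modulo $r_{fa/2}$, so $L\neq SU_n(q^{1/2})$. It follows that $L=\widetilde G$ in these cases. In the remaining cases $L$ preserves the alternating or quadratic form defining $\widetilde G$. As $q$ is odd in the symplectic case, this again forces $L=\widetilde G$.
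\end{proof}

We are left with finitely many Lie types, and in each we may assume that $q$ is large. Write $G=X^F/Z(X^F)$, where $X$ is a simple simply connected algebraic group with Frobenius map $F$, root system $\Sigma$ and Weyl group $W$. Call $x\in X^F$ {\it generic} if the following conditions hold.
\begin{itemize}
\item[(G1)] The element $x^{|W|}$ is regular semisimple. If $G$ is classical, then $x$ has $n$ distinct eigenvalues on $V$ (on all three $8$-dimensional modules if $G=P\Omega_8^+(q)$).
\item[(G2)] Every proper subgroup of $X^F$ containing $x$ lies in a proper closed $F$-stable subgroup of $X$ of maximal rank.
\end{itemize}
For such $x$ we write $T_x$ for the maximal torus $C_X(x^{|W|})$, which contains $x$. Each automorphism of $G$ is induced by a bijective endomorphism of $X$ commuting with $F$. So automorphisms preserve the set of generic elements and the set of regular unipotent elements.

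\begin{lemma}\label{lem.generic}
Fix the type of $(X,F)$ and let $q$ be large.
\begin{enumerate}
\item Every $F$-stable maximal torus contains a generic element.
\item If a closed subgroup $K$ of maximal rank contains a generic element $x$, then $T_x\leq K^\circ$.
\item If $G$ is classical, then every proper connected closed subgroup of $X$ of maximal rank is reducible on $\overline V=V\otimes\overline{\ff_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proportion of elements of $X^F$ satisfying (G2) tends to $1$ as $q\to\infty$, see \cite[Section 3]{GMc}. If $T$ is an $F$-stable maximal torus, then (G1) holds for all but a proportion $O(1/q)$ of $T^F$. The conjugates of these elements make up a proportion at least $(1-o(1))/|W|$ of $X^F$. This proves (1).

By the Frattini argument, $|K:K^\circ|$ divides $|W|$. So $x^{|W|}$ lies in a maximal torus of $K^\circ$. This torus must be $T_x$, and (2) follows.

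An irreducible connected subgroup of maximal rank is reductive, with root system $\Psi\subseteq\Sigma$ say. The nonzero weights of $\overline V$ all have the same length, so they form one $W(\Psi)$-orbit. In type $B$, the presence of the zero weight also forces $\Psi$ to contain a short root. The only proper subsystem meeting these conditions is $D_m\subset C_m$. It is not closed, so it occurs only when $p=2$, a case we have excluded.
\end{proof}

\begin{lemma}\label{lem.classical}
Fix $n$. If $q$ is large, then every simple classical group of dimension $n$ over $\ff_q$ not listed in Theorem \ref{thm.two}(5) has a triangle.
\end{lemma}

\begin{proof}
We take generic elements of the types in the table below, together with $u$ where indicated. In the last line, $k\in\{1,2\}$ is chosen so that $m-k$ is odd.
{\small
$$
\begin{array}{l|lll}
G&x_1&x_2&x_3\\ \hline
PSL_5,\ PSU_5&(5)&(4,1)&(3,2)\\
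PSL_n,\ PSU_n\ (n\geq6)&(n-1,1)&(n-2,2)&(n-3,3)\\
PSU_3&(3)&(1,1,1)&u\\
PSp_{2m}\ (2\leq m\leq4)&(m^-)&((m-1)^-,1^-)&u\\
PSp_{10}&(4^-,1^+)&(3^-,2^-)&(5^-)\\
PSp_{2m}\ (m\geq6)&((m-1)^-,1^+)&((m-2)^-,2^-)&((m-3)^-,3^-)\\
\Omega_{2m+1}\ (m\geq3)&(m^-)&((m-1)^-,1^-)&u\\
P\Omega^+_{2m}\ (m\geq4)&((m-1)^+,1^+)&((m-1)^-,1^-)&((m-2)^-,2^-)\\
P\Omega^-_{2m}\ (m\geq4)&(m^-)&((m-1)^-,1^+)&((m-k)^+,k^-)
\end{array}
$$}
In $P\Omega_8^+(q)$ the three classes of tori are determined by the characteristic polynomials $(t^3-1)(t-1)$, $(t^3+1)(t+1)$ and $(t^2+1)^2$ of the corresponding elements of $W$. So these types are preserved by triality as well.

Suppose that generic elements of two different types from one line generate a proper subgroup $H$ of $X^F$. By (G2) and Lemma \ref{lem.generic}, $H$ is not absolutely irreducible.

We check first that $H$ is irreducible. In the linear case, the two types preserve no proper nonzero subspaces of equal dimension. For $\Omega_{2m+1}$ we use Lemma \ref{lem.geometry}(3). In the other cases, a minimal $H$-invariant subspace is nondegenerate or totally isotropic. A nondegenerate invariant subspace is a sum of blocks. In each line, proper sums of blocks belonging to different types differ in dimension, or else in sign in the last two lines. A totally isotropic invariant subspace is a sum of halves of blocks. Two types in the same line both have such subspaces only for $PSU_n$ with $n\geq5$ odd and for $P\Omega^-_{2m}$. The dimensions are then $2,1$ for $PSU_5$, are $(n-1)/2,1,(n-3)/2$ for $PSU_n$ with $n\geq7$, and are $1,m-k$ for $P\Omega_{2m}^-$. In each case they are distinct.

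Thus $\End_H(V)$ is a field of degree $s>1$, and $s$ divides the dimensions of the constituents of both generators. By the table, this leaves only the pair $x_1,x_2$ in $PSp_{2m}$ with $m\leq4$, and the pair $x_2,x_3$ in $PSp_{2m}$ with $m\geq5$ or in $P\Omega_{2m}^+$. In these cases $s=2$ and negative parts of both parities occur. This contradicts Lemma \ref{lem.geometry}(1).

Now suppose that $H=\langle x,u\rangle$ is proper, with $x$ generic of a type from a line containing $u$. Choose $K\geq H$ as in (G2). By Lemma \ref{lem.geometry}(2), $H$ is irreducible on $\overline V$. By Clifford's Theorem and Lemma \ref{lem.generic}, $\overline V$ is the direct sum of $l>1$ irreducible $K^\circ$-modules of equal dimension. These are pairwise nonisomorphic and are fixed by $x\in K^\circ$, so $\langle u\rangle$ permutes them transitively. Hence $p$ divides $n$. This is false in the unitary and symplectic cases, since $PSU_3(3^f)$, $PSp_6(3^f)$ and $Sp_{2m}(2^f)$ are excluded. In the orthogonal case, $K=K^\circ N_K(T_x)$ fixes the summand containing the zero weight space, which is again a contradiction.
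\end{proof}

\begin{lemma}\label{lem.exceptional}
If $q$ is large, then $E_8(q)$, $E_7(q)$, $E_6(q)$, ${}^2E_6(q)$ and ${}^3D_4(q)$ have triangles. So do $F_4(q)$ for $p\neq3$ and $G_2(q)$ for $p\neq2$.
\end{lemma}

\begin{proof}
If $T$ is an $F$-stable maximal torus, then $F$ acts on the real span of its characters as $qw$ for some automorphism $w$ of $\Sigma$. The characteristic polynomial $\chi$ of $w$ is unchanged when we apply an automorphism of $G$ to $T$. We take generic elements of tori with the following polynomials, together with $u$ where indicated. For ${}^2E_6$, the table and the argument refer to $-w$.
$$
\begin{array}{l|lll}
E_8&\Phi_{15}&\Phi_{30}&\Phi_{24}\\
E_7&\Phi_1\Phi_9&\Phi_2\Phi_{18}&\Phi_1\Phi_7\\
E_6,\ {}^2E_6&\Phi_9&\Phi_3\Phi_{12}&\Phi_1^2\Phi_5\\
{}^3D_4&\Phi_{12}&\Phi_3^2&\Phi_6^2\\
F_4&\Phi_{12}&\Phi_8&u\\
G_2&\Phi_3&\Phi_6&u
\end{array}
$$

Suppose that generic elements with different polynomials from one line generate a proper subgroup. By (G2) and Lemma \ref{lem.generic}(2), their tori lie in a proper connected $F$-stable subgroup $K^\circ$. We apply the classification of $F$-stable maximal tori (see \cite[Section 25.1]{MT}) to the reductive quotient of $K^\circ$. This gives a proper subsystem $\Psi\subset\Sigma$ and automorphisms $w_1,w_2$ of $\Sigma$, with the two given polynomials, that preserve $\Psi$ and satisfy $w_1\in W(\Psi)w_2$.

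In particular, $w_1$ and $w_2$ permute the irreducible components of $\Psi$ in the same way, and they agree on $\Psi^\perp$. So $\Psi$ has full rank whenever the two polynomials are coprime. We also use the following remark. If $w$ has irreducible characteristic polynomial $\chi$ and preserves a nonempty $\Psi$, then $\Psi$ has full rank and $w$ permutes its components transitively. If there are $k$ components, then $\chi$ is a polynomial in $t^k$.

In $E_8$, one of the polynomials is $\Phi_{15}$ or $\Phi_{30}$. By the remark, $\Psi$ is $A_8$ or $D_8$. No automorphism of $A_8$ has irreducible characteristic polynomial, and in $D_8$ the only one that occurs is $t^8+1$. This is a contradiction.

In $E_7$, one of $w_1,w_2$ has order divisible by $9$. The proper subsystems of full rank are $A_7$, $D_6+A_1$, $A_5+A_2$, $2A_3+A_1$, $D_4+3A_1$ and $7A_1$, and none has an automorphism of order $9$. So the polynomials are $\Phi_1\Phi_9$ and $\Phi_1\Phi_7$, and $\Psi$ has rank $6$ and admits automorphisms of orders $7$ and $9$. The first order forces $\Psi=A_6$, which excludes the second.

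In $E_6$, $\Psi$ is $A_5+A_1$ or $3A_2$. One of $w_1,w_2$ has no eigenvalue $\pm1$, so $\Psi=3A_2$. This has no automorphism of order $5$, so the polynomials are $\Phi_9$ and $\Phi_3\Phi_{12}$. The first forces the three components to be permuted cyclically, but the second is not a polynomial in $t^3$.

In ${}^3D_4$ we have $\Psi=4A_1$. Its automorphisms are signed permutations, whose characteristic polynomials are products of factors $t^k\pm1$. None of the three listed polynomials is such a product.

In $G_2$, a nonempty proper subsystem preserved by either element has type $A_2$. The element of order $3$ lies in $W(A_2)$, while the element of order $6$ does not.

In $F_4$ there are no two orthogonal subsystems $A_2$ with the same root length, and no signed permutation has polynomial $\Phi_{12}$. So by the remark, a nonempty proper subsystem preserved by the element with polynomial $\Phi_{12}$ has type $D_4$, and this element has order $3$ modulo $W(D_4)$. The element with polynomial $\Phi_8$ has order $8$, so it lies in a different coset. We record also that a nonempty proper subsystem preserved by the latter element has type $4A_1$, $2B_2$, $B_4$, $C_4$ or $D_4$.

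It remains to treat the pairs $x,u$ in $F_4$ and $G_2$. Suppose both lie in a subgroup $K$ as in (G2), so that $T_x\leq K^\circ$. If the unipotent radical of $K^\circ$ were nontrivial, the sum of its roots would be a nonzero $w$-fixed vector. So $K^\circ$ is reductive. Its root system $\Psi$ is empty or is one of those just listed, and $K/K^\circ$ embeds in $N_W(\Psi)/W(\Psi)$.

If $p\geq5$, then $p$ does not divide $|W|$, so $u\in K^\circ$. Here $\Psi$ is closed and $K^\circ$ has a nontrivial central semisimple element. This is impossible, because a semisimple element commuting with a regular unipotent element lies in $Z(X)=1$.

If $X=G_2$ and $p=3$, then $u$ has order $9$ (see \cite{Lawther}). Unipotent elements of $K$ have order at most $3$, whether $\Psi$ is empty or of type $A_2$.

If $X=F_4$ and $p=2$, then $u$ has order $16$ (see \cite{Lawther}). We claim that unipotent elements of $K$ have order at most $8$. If $\Psi$ is empty, this holds because $W$ has no element of order $16$. If $\Psi$ is $4A_1$ or $2B_2$, the order is at most $4\cdot2$ or $2\cdot4$, respectively. If $\Psi$ is $B_4$, $C_4$ or $D_4$, a unipotent element of $K$ has the same order as a unipotent element of $Sp_8$ or $O_8$. The claim follows, and so does the lemma.
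\end{proof}

Lemmas \ref{lem.alt}, \ref{lem.suzuki}, \ref{lem.large}, \ref{lem.classical} and \ref{lem.exceptional} together cover all but finitely many of the simple groups not listed in (5). This completes the proof of Theorem \ref{thm.two}.

\section{Proof of Theorem \ref{thm.gap}}

Throughout this section $n\geq5$ is odd. We write $\varphi$ for Euler's function and $\tau(n)$ for the number of divisors of $n$, and recall that $\tau(n)=n^{o(1)}$. Given a partition $\lambda$ of $n$, let $S(\lambda)\subseteq\zz/n\zz$ consist of the sums of nonempty proper subfamilies of its parts. This set omits $0$ and is closed under negation, so it has even size.

\begin{lemma}\label{lem.partitions}
Assume the parts of $\lambda$ have greatest common divisor $1$. Then either $|S(\lambda)|\geq6$, or $\lambda$ has the form $(a,\ldots,a,b)$ with $a$ a unit modulo $n$.
\end{lemma}

\begin{proof}
If $\lambda$ has parts $a<b<c$, then $S(\lambda)$ contains the five numbers $a<b<c<a+c<b+c$. If it has parts $a,a,b,b$ with $a<b$, then $S(\lambda)$ contains $a<2a<a+b<2a+b<a+2b$. In both cases $|S(\lambda)|\geq6$. Otherwise $\lambda=(a,\ldots,a,b)$, and $\gcd(a,n)=\gcd(a,b)=1$.
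\end{proof}

\begin{lemma}\label{lem.upper}
For every $q$ we have
$$
\kappa(A_n)\leq\frac n6+\frac{\varphi(n)}{12}+\tau(n)\quad\text{and}\quad\kappa(PSL_n(q))\leq\frac n6+\frac{\varphi(n)}2+\tau(n).
$$
\end{lemma}

\begin{proof}
Consider a clique in $\Lambda(A_n)$, and attach to each class its cycle type $\lambda$. The sets $S(\lambda)$ are pairwise disjoint, since two adjacent classes cannot both meet the stabilizer of a subset.

If the parts of $\lambda$ have greatest common divisor $d$ with $1<d<n$, then the class meets the stabilizer of a partition into $d$ blocks of equal size. So the clique has at most one such class for each $d$, and it has at most two classes of $n$-cycles. This accounts for at most $\tau(n)$ classes.

Every other class has at least three cycles, since the number of cycles is odd. By Lemma \ref{lem.partitions}, either $S(\lambda)$ contains four units $\pm a,\pm2a$, or $|S(\lambda)|\geq6$. Say $k_1$ classes are of the first kind and $k_2$ are not. Then $4k_1\leq\varphi(n)$ and $4k_1+6k_2\leq n$, whence $k_1+k_2\leq n/6+\varphi(n)/12$.

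For $PSL_n(q)$, we lift a class representative to $g\in SL_n(q)$. Let $\lambda$ list the degrees of the irreducible factors of its characteristic polynomial, with multiplicity. Then $g$ preserves a subspace of each dimension in $S(\lambda)$, so the sets $S(\lambda)$ are again disjoint. If the parts have greatest common divisor $d>1$, then $g$ commutes with a field $\ff_{q^d}$ and lies in a subgroup $GL_{n/d}(q^d)\cap SL_n(q)$. These subgroups form a single conjugacy class, since the determinant is surjective on $GL_{n/d}(q^d)$. So a clique has at most $\tau(n)$ such classes. For every other class, $S(\lambda)$ contains two units or at least six elements. The second bound follows.
\end{proof}

We turn to lower bounds for $\gamma_w$. Let $G$ be $A_n$ or $PSL_n(q)$, and choose $\gamma_w(G)$ maximal subgroups whose automorphic images cover $G$. Let $Y\subseteq\zz/n\zz$ consist of those nonzero $k$ for which no chosen subgroup stabilizes a subset of size (or a subspace of dimension) $k$ or $n-k$. Then $Y=-Y$. Each chosen subgroup removes at most two residues from $Y$, so
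\begin{equation}\label{eq.lower}
\gamma_w(G)\geq\frac{n-1-|Y|}2.
\end{equation}
By a {\it triple} we mean $(a,b,c)\in(\zz/n\zz)^3$ with $a+b+c=0$. A triple is {\it generating} if its entries generate $\zz/n\zz$. For $A_n$, the next lemma is a variant of results in \cite{BPS2,EM}.

\begin{lemma}\label{lem.triples}
If $G=A_n$, then $Y$ contains $o(n^2)$ generating triples as $n\to\infty$. If $G=PSL_n(q)$ with $q$ large in terms of $n$, then $Y$ contains none.
\end{lemma}

\begin{proof}
After negating a generating triple in $Y$ if necessary, we may represent it by positive integers with $a+b+c=n$ and $\gcd(a,b,c)=1$.

Let $G=A_n$. We discard the triples in which some entry is less than $n^{0.9}$ or some two of $a,b,c,n$ have greatest common divisor exceeding $n^{0.1}$. There are $O(n^{1.9}\tau(n))=o(n^2)$ of these. Suppose some triple remains, and let $g\in A_n$ have cycle type $(a,b,c)$. By the definition of $Y$, $g$ lies in a transitive maximal subgroup $M$.

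Assume $M$ preserves a system of blocks of size $d$, with $1<d<n$. If $g$ has one cycle on the blocks, then $n/d$ divides $a,b,c$. If it has three, then $d$ divides $a,b,c$. So it has two, and we may assume that the cycles of lengths $b$ and $c$ together fill one cycle of $l$ blocks. Then $d$ divides $\gcd(a,n)$ and $l$ divides $\gcd(b,c)$. This gives $b+c=ld\leq n^{0.2}$, a contradiction.

So $M$ is primitive. Let $a$ be the least entry. Since $\gcd(a,\lcm(b,c))\leq n^{0.2}$, the element $g^{\lcm(b,c)}$ is nontrivial, and it moves only $a<n/3$ points. By \cite[Theorem 2]{LS}, a primitive group with such an element lies between $(A_v)^r$ and $S_v\wr S_r$, acting on $r$-tuples of $k$-subsets of a $v$-set, where $v\geq5$, $k\leq v/2$ and $n=\binom vk^r$. As $M\neq A_n$, we have $(k,r)\neq(1,1)$.

Join two tuples when they differ by exchanging one element in one coordinate. This defines a connected $M$-invariant graph of valency $rk(v-k)=O(n^{2/3})$. Some edge joins two different cycles of $g$, of lengths $a'$ and $b'$ say. Applying powers of $g^{a'}$ to this edge shows that the valency is at least $b'/\gcd(a',b')\geq n^{0.8}$. This is a contradiction for large $n$.

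Now let $G=PSL_n(q)$, and let $x\in SL_n(q)$ be generic of type $(a,b,c)$. By the definition of $Y$, $x$ lies in an irreducible maximal subgroup $M$. Choose $K\geq M$ as in (G2). By Lemma \ref{lem.generic}, the normal subgroup $M_0=M\cap K^\circ$ of $M$ contains $x$ and is not absolutely irreducible. By Clifford's Theorem, $V$ is a direct sum of irreducible $M_0$-modules of equal dimension, and each is a sum of constituents of $x$. There cannot be two summands, as $n$ is odd, or three, as $a,b,c$ are not all equal. So $M_0$ is irreducible. Lemma \ref{lem.geometry}(1) now gives $\gcd(a,b,c)>1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.additive}
Assume $Y=-Y\subseteq\zz/n\zz$ contains $o(n^2)$ generating triples as $n\to\infty$ through odd values. Set $y=|Y|/n$ and $\theta=\varphi(n)/n$. Then
$$
y\leq\frac23-\frac\theta6-0.011+o(1).
$$
\end{lemma}

\begin{proof}
Write $\delta n^2$ for the number of all triples in $Y$. Each $a\in Y$ is the first entry of at least $2|Y|-n$ of them.

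Assume first that $\theta\leq0.45$. It suffices to show that $y\leq0.58$ for large $n$. Among all triples, the proportion whose entries share a prime divisor $\ell\geq5$ with $n$ is at most
$$
1-\prod_{\ell\geq5}(1-\ell^{-2})=1-9/\pi^2<0.089.
$$
If $3$ does not divide $n$, we get $y(2y-1)\leq\delta\leq0.09$, so $y<0.58$.

If $3$ divides $n$, let $y_j$ be the density of $Y$ in the residue class $j$ modulo $3$, so that $y_1=y_2$. By the Chinese Remainder Theorem, the bound $0.089$ holds also among the triples with prescribed residues modulo $3$. Counting those with residues $(1,1,1)$ and $(1,0,2)$ gives
$$
y_1(2y_1-1)\leq0.09\quad\text{and}\quad y_1(y_0+y_1-1)\leq0.09.
$$
Thus $y_1<0.58$. If $y_1\leq0.3$, then $3y=y_0+2y_1\leq1.6$. Otherwise $3y\leq1+y_1+0.09/y_1<1.74$. In both cases $y<0.58$.

Assume next that $0.45\leq\theta\leq0.9$. The set $Y$ contains at least $(y+\theta-1)n$ units, and a triple containing a unit is generating. So $(y+\theta-1)(2y-1)=o(1)$ whenever both factors are positive. Hence $y\leq\max(1/2,1-\theta)+o(1)$, which implies the stated bound.

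Finally, assume that $\theta\geq0.9$. The prime divisors $\ell$ of $n$ are then at least $11$ and satisfy $\sum1/\ell\leq-\log\theta<0.11$. So $\sum1/\ell^2<0.01$, and $\delta\leq0.01+o(1)$. The Fourier coefficients $c_j=n^{-1}\sum_{a\in Y}e^{2\pi iaj/n}$ are real and satisfy
$$
c_0=y,\qquad c_j=c_{-j},\qquad\sum_{j\neq0}c_j^2=y(1-y)\leq\tfrac14.
$$
Since $n$ is odd, it follows that $|c_j|\leq1/\sqrt8$ for $j\neq0$. Therefore $\delta=\sum_jc_j^3\geq y^3-1/(4\sqrt8)$. This gives $y<0.47$ for large $n$, which suffices.
\end{proof}

We can now prove Theorem \ref{thm.gap}. By (\ref{eq.lower}) and Lemmas \ref{lem.upper}, \ref{lem.triples} and \ref{lem.additive},
$$
\gamma_w(A_n)-\kappa(A_n)\geq\frac n2\left(\frac23-\frac\theta6-y\right)-o(n)\geq0.0055\,n-o(n),
$$
and (1) follows.

For (2), given $B\geq2$, let $n$ be a product of distinct primes exceeding $B$, with enough factors that $\varphi(n)/n<1/B$. We let $B\to\infty$, and take $G=A_n$, or $G=PSL_n(q)$ with $q$ large in terms of $n$. By Lemma \ref{lem.upper}, $\kappa(G)\leq(1/6+o(1))n$.

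At most $n^2/B$ triples are not generating. So by Lemma \ref{lem.triples}, the symmetric set $Y$ contains only $o(n^2)$ solutions of $a+b=c$. Green's removal lemma \cite[Theorem 1.5]{Green} shows that such a set can be made sum-free by deleting $o(n)$ elements. A sum-free subset of $\zz/n\zz$ has at most $(1/3+1/(3\ell))n$ elements, where $\ell$ is the least prime divisor of $n$ (see \cite[Theorem 1.5]{GR}). Hence $|Y|\leq(1/3+o(1))n$. Now (\ref{eq.lower}) gives $\gamma_w(G)\geq(1/3-o(1))n$, and (2) follows.

\end{document}
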